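# The exact limit flow of a wetted crystal in the Blume–Emery–Griffiths model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimizing movements introduced by Cicalese, Fusco and Savaré for a lattice crystal wetted by a conserved surfactant. When the surfactant has negligible volume, we determine the limit velocity up to extinction, for every choice of minimizers and for a large class of convex initial crystals. The limit is unique outside a countable set of parameters. When the surfactant volume diverges, the same law holds with half the surface tension. For every finite positive volume, the integer-part law can fail and there can be a continuum of limits.

## 1. Introduction

### 1.1. The scheme

Fix $k\in(0,1)$ and $\zeta,\gamma>0$, and put $\kappa=1-k$. We work on $\mathbb Z^2$. The physical lattice is $\varepsilon\mathbb Z^2$ and the time step is $\tau=\zeta\varepsilon$.

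A configuration is a map $u:\mathbb Z^2\to\{-1,0,1\}$ equal to $-1$ outside a finite set. Its *crystal* is $I=\{u=1\}$, its *surfactant* is $Z=\{u=0\}$, and $C=\#Z$. Its energy is the sum over nearest-neighbour bonds
$$E(u)=\sum_{\{p,q\}}\big[1-u(p)u(q)-k(1-u(p)^2u(q)^2)\big].$$
A *minimizing movement* is a sequence $(u_j)$ such that, with $u=u_j$, the configuration $u_{j+1}$ minimizes
$$F(u')=E(u')+\delta D(I')+\mu|C'-C|,\qquad D(I')=\sum_{p\in I\triangle I'}d(p),\qquad \delta=\frac\varepsilon\zeta,\quad \mu=\frac{\varepsilon^{\gamma-2}}\zeta .$$
Here $d(p)$ is the $\ell^1$ distance from $p$ to $\mathbb Z^2\setminus I$ if $p\in I$, and to $I$ otherwise. This is the functional of [4], divided by $\varepsilon$. Throughout we assume
$$\gamma<2,\qquad\text{or}\qquad \gamma=2\ \text{ and }\ 2\kappa\zeta<1 .$$
Thus $\mu-2\kappa\ge c_0>0$ for small $\varepsilon$. For $s>0$ put
$$\beta(s)=\big[\lceil s\rceil-1,\ \lfloor s\rfloor\big].$$
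This is the single value $\lfloor s\rfloor$ unless $s$ is an integer.

### 1.2. Previous results

Braides, Gelli and Novaga [2] applied the Almgren–Taylor–Wang scheme [1] to the two-phase Ising model. They discovered pinning and velocity laws given by an integer part.

The best previous result for a wetted crystal with conserved surfactant is due to Cicalese, Fusco and Savaré [4, Theorem 5.14]. They assume that:

- $\gamma<2$ and $1/3<k<1$;
- the initial crystal is a nondegenerate octagon with axial and diagonal sides;
- there is enough surfactant to surround it, and $\varepsilon^2C\to0$;
- a special "good minimizer" is selected at every step.

They prove that the diagonal sides are pinned. An axial side of length $P$ has inward velocity $v$ with $\zeta v\in\beta(s)$, where $s=2\kappa\zeta/P$, until the crystal becomes a rectangle. From then on they obtain only
$$\zeta v\in\big[\lfloor s\rfloor,\lceil s\rceil\big]\quad(s\notin\mathbb N),\qquad \zeta v\in[s-1,s+1]\quad(s\in\mathbb N).\tag{1}$$
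This does not determine the velocity for any $P$, nor whether a large rectangle moves at all. The case of non-negligible surfactant volume is explicitly left aside in [4]. The sequel [5] treats partial wetting and $\gamma=2$, and refers to [4] for the completely wetted evolution.

### 1.3. New results

A finite set $I\subset\mathbb Z^2$ is *HV-convex* if its rows and columns are intervals. It is a *staircase set* if it is also nonempty and connected by nearest-neighbour bonds. Let $\partial^+I$ be the set of sites outside $I$ adjacent to $I$. The *box* of a set is the smallest axis-parallel rectangle containing it. Convergence of sets is in the Hausdorff distance.

For each side of the box of $I$, and each endpoint of that side, take the largest distance from the endpoint to a site of $I$ on that side. The *margin* $\nu(I)$ is the least of these eight numbers, and $\nu(\emptyset)=0$. Our hypothesis on the initial data is:

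**(H)** The $I_0^\varepsilon$ are staircase sets, $\varepsilon I_0^\varepsilon$ converges to a convex body $A$, and $\liminf\varepsilon\nu(I_0^\varepsilon)>0$. The initial number of surfactant sites satisfies $C_\varepsilon\ge\#\partial^+I_0^\varepsilon$ and $\varepsilon^2C_\varepsilon\to m\in[0,\infty]$.

This covers the octagons of [4] and all rectangles. It also covers $\mathbb Z^2\cap\varepsilon^{-1}A$ whenever $A$ contains no vertex of its box, in particular for every $C^1$ convex body.

For $x\in[0,\infty)^4$, let $R(x)$ be the box of $A$ with its $i$-th side moved inward by $x_i$. The intersection of $A$ with this side is the $i$-th *face*, and $P_i(x)$ is its length. The functions $P_i$ are continuous, because the endpoints of parallel chords of a planar convex body vary continuously.

**Definition.** A *$\sigma$-flow* on $[0,T)$, $T>0$, is a family of convex bodies $A(t)=A\cap R(t)$ with boxes $R(t)=R(x(t))$. We require $x$ to be continuous on $[0,T)$ and locally Lipschitz on $(0,T)$, with $x(0)=0$ and $P_i(x(t))>0$ for $t>0$, and
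$$\zeta\dot x_i\in\beta\big(\sigma\zeta/P_i(x)\big)\quad\text{a.e.},\qquad i=1,\dots,4.\tag{2}$$
The flow is *complete* if $T=\infty$ or if $R(t)$ shrinks to a point as $t\uparrow T$.

**Theorem 1.** Assume (H), and take arbitrary minimizing movements. In each case below, every sequence $\varepsilon\to0$ has a subsequence along which $\varepsilon I^\varepsilon_{\lfloor t/\tau\rfloor}$ converges, locally uniformly on $[0,T)$, to a $\sigma$-flow.

- **(a)** If $m=0$, then $\sigma=2\kappa$ and the flow is complete.
- **(b)** If $m=\infty$, then $\sigma=\kappa$ and the flow is complete.
- **(c)** If $0<m<|R(0)\setminus A|$, then $\sigma=2\kappa$, and $T\le\infty$ is the first time at which $|R(t)\setminus A|$ reaches $m$.

In (a) and (b), if $T<\infty$, the crystals stay in a vanishing neighbourhood of the extinction point for all $t\ge T$.

Given $A$, for all but countably many values of $\sigma\zeta$, any two $\sigma$-flows agree on their common interval. For these values the whole family converges, and the limit does not depend on the choice of minimizers.

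Part (a) replaces (1) by the exact law (2), removes the selection of minimizers, and enlarges the class of initial data. For example, a rectangle whose sides exceed $2\kappa\zeta$ is pinned. Parts (b) and (c) concern regimes excluded in [4].

The next theorem shows that $m=0$ and $m=\infty$ are the only values for which such a law holds for all data and all times.

**Theorem 2.** Let $\varepsilon^2C_\varepsilon\to m\in(0,\infty)$. Let $I_0^\varepsilon$ be lattice rectangles with $\varepsilon I_0^\varepsilon\to[0,\ell_1]\times[0,\ell_2]$, where
$$\ell_1>30\kappa\zeta,\qquad \ell_2>1.4\,\kappa\zeta,\qquad \ell_2+m/\ell_1<1.6\,\kappa\zeta .$$
There is $t_1>0$ such that, for every $\theta\in[0,1]$, some choice of minimizers converges uniformly on $[0,t_1]$ to
$$\Big[\frac t\zeta,\ \ell_1-\frac t\zeta\Big]\times\big[\theta\varphi(t),\ \ell_2-(1-\theta)\varphi(t)\big],\qquad \varphi(t)=\frac m{\ell_1-2t/\zeta}-\frac m{\ell_1}.$$

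Such rectangles exist for all $m,\kappa,\zeta$, and the conditions are open. Since $0<\zeta\dot\varphi<1$ for small $t$ and the width is strictly decreasing, none of these limits is a $\sigma$-flow for any $\sigma$. We do not classify all limits for $0<m<\infty$ beyond the time in (c).

**Method.** We reduce each step exactly to a problem for the crystal alone. We then average an energy–dissipation inequality over many steps, in the spirit of De Giorgi's formulation of gradient flows (see [6]). This avoids computing individual displacements. The proofs use no result of [4] or [5].

## 2. Lattice geometry and the reduced energy

Let $w=w(I)$ and $h=h(I)$ be the numbers of columns and rows meeting a finite set $I$. Let $\operatorname{Per}I$ count the bonds with exactly one end in $I$. Then $\operatorname{Per}I\ge2w+2h$, with equality exactly when $I$ is HV-convex.

We borrow a notion from discrete tomography [3]. A finite set $I$ is *Q-convex* if, for each site $p\notin I$, one of the four closed quadrants with vertex $p$ misses $I$. Such sets are HV-convex. The class is stable under translations and intersections.

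**Lemma 3.**

1. Staircase sets are Q-convex.
2. Between two nested Q-convex sets there is a Q-convex set of every intermediate cardinality.
3. Suppose the sets $I=I^\varepsilon$ are Q-convex and $\varepsilon I$ converges to a convex body $K$. For each compact $K_0\subset\operatorname{int}K$ and small $\varepsilon$, the set $I$ contains all sites of $\varepsilon^{-1}K_0$. In particular $\varepsilon^2\#I\to|K|$.

*Proof.* (1) Let $p\notin I$. If the row or column of $p$ misses $I$, then $I$ lies on one side of it. Otherwise, a horizontal and a vertical half-line from $p$ miss $I$. The connected set $I$ has a site outside the quadrant they bound, so it misses that quadrant.

(2) Let $M_1\subsetneq M_2$ be Q-convex and take $p\in M_2\setminus M_1$. In a quadrant at $p$ missing $M_1$, choose $q\in M_2$ farthest from $p$. The parallel quadrant at $q$ meets $M_2$ only in $q$. Thus $M_2\setminus\{q\}$ is Q-convex and contains $M_1$. Iterate.

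(3) For small $\varepsilon$, all four quadrants at each such site meet $I$. ∎

The *depth* $f(p)$ is the $\ell^1$ distance from $p$ to $\mathbb Z^2\setminus I$. If $I$ is Q-convex and $n\ge1$, then $\{f\ge n\}$ is Q-convex, being an intersection of translates of $I$. Each site of depth $n$ is an end of a row or column of this set. Hence
$$\#\{f=n\}\le2w+2h.\tag{3}$$

A *frame* for $(I,C)$ is a pair of integers $(W,H)$ with
$$W\ge w+2,\qquad H\ge h+2,\qquad WH\ge\#I+C .$$
Let $S(I,C)$ be the least value of $W+H$, and call the frames attaining it *optimal*. The *reduced energy* is
$$\Phi(I,C)=\kappa\big(w+h+S(I,C)\big).$$
It is nondecreasing in $I$ and in $C$. Using the frame $(w+2+\lceil\sqrt C\rceil,\,h+2+\lceil\sqrt C\rceil)$ for the upper bound, we get
$$\max\{w+h+4,\,2\sqrt C\}\le S\le w+h+2\sqrt C+6.\tag{4}$$
We use the following two facts, and their analogues for columns.

- Deleting a row lowers $\Phi$ by at least $\kappa$.
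- Adding at most $w$ sites, in existing columns and with at most one new row, raises $\Phi$ by at most $2\kappa$. To see this, increase $H$ by one.

**Lemma 4.**

1. If $I\ne\emptyset$, then $E(u)\ge2\kappa C+\Phi(I,C)$. Equality implies that $I$ is HV-convex and $\partial^+I\subset Z$. If $I=\emptyset$, the inequality holds up to an error $4\kappa$.
2. If $I$ is a staircase set and $C\ge\#\partial^+I$, some configuration with these data attains equality.
3. For every lattice rectangle $R$, we have $\#\partial^+(I\cap R)\le\#\partial^+I$.

*Proof.* (1) Put $J=I\cup Z$, and let $B$ count the bonds joining $+1$ to $-1$. There are $2C+\frac12\operatorname{Per}Z$ bonds touching $Z$, and $\operatorname{Per}I+\operatorname{Per}J=\operatorname{Per}Z+2B$. This gives the following extension of [4, Lemma 3.5]:
$$E(u)=2\kappa C+\tfrac\kappa2(\operatorname{Per}I+\operatorname{Per}J)+(2-\kappa)B.\tag{5}$$
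The numbers $W=\max\{w(J),w+2\}$ and $H=\max\{h(J),h+2\}$ form a frame. If $I\neq\emptyset$, each of the four lattice lines just outside the box of $I$ either meets $J$ or supplies a bond counted in $B$. These bonds are distinct, so $W+H\le\frac12\operatorname{Per}J+B$. Therefore
$$E(u)\ge2\kappa C+\Phi(I,C)+\tfrac\kappa2(\operatorname{Per}I-2w-2h)+(2-2\kappa)B .$$
If $I=\emptyset$, use $W+H\le\frac12\operatorname{Per}J+4$ instead.

(2) Place the staircase set $I\cup\partial^+I$ in a $W\times H$ rectangle $Q$, where $(W,H)$ is optimal. Any staircase set $J\subsetneq Q$ can be enlarged by one site of $Q$ to another staircase set. If $J$ is a rectangle, add any adjacent site. Otherwise two consecutive rows overlap but differ, so some site of its box outside $J$ has two neighbours in $J$. Adding that site preserves the box and does not increase the perimeter.

Continue until $\#J=\#I+C$, and take $Z=J\setminus I$. Then $B=0$ and $\operatorname{Per}J\le2(W+H)$, so (5) gives equality.

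(3) It suffices to cut by a half-plane $\Pi=\{p_2\le y\}$. The sites of $\partial^+(I\cap\Pi)$ in $\Pi$ belong to $\partial^+I$. The others lie in distinct columns, and each of these columns contains a site of $\partial^+I\setminus\Pi$. ∎

The next lemma is a variant of an argument in [4, Proposition 3.8]. It is needed only after extinction.

**Lemma 5.** For any $I$, every minimizer of $F$ has its crystal inside the box of $I$.

*Proof.* Suppose that $I'$ reaches above the box. Let $p$ be the rightmost site of its top row, and put $J'=I'\cup Z'$. Set $\hat p=p+e_2$ if this site belongs to $J'$, and $\hat p=p$ otherwise. Choose $q\in J'$ farthest from $\hat p$ in the upper right quadrant at $\hat p$.

Replace $(I',J')$ by $(I'\setminus\{p\},J'\setminus\{q\})$. This preserves $C'$, increases neither perimeter, and strictly lowers $D$. It also does not increase $B$:

- If $q=p$, two bonds are lost and at most two are created.
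- If $q\ne p$, the only possible new bond is $\{q,q-e_2\}$. It can occur only when $\hat p=p$, and then $\{p,p+e_2\}$ is lost.

By (5), this contradicts minimality. ∎

## 3. One step of the scheme

**Proposition 6.** Along a sequence $\varepsilon\to0$, let $I$ be staircase sets such that $\varepsilon I$ converges to a convex body $K$. Assume $\varepsilon\nu(I)\ge\rho>0$ and $C\ge\#\partial^+I$.

For small $\varepsilon$, the crystals of the minimizers of $F$ are exactly the HV-convex sets that minimize $\Phi(\cdot,C)+\delta D$ among all finite sets. Every minimizer of $F$ has $C'=C$ and $\partial^+I'\subset Z'$, and $I'$ is a staircase subset of $I$. Moreover $\varepsilon I'\to K$.

Let $R'$ be the box of $I'$, and let $\alpha_i$ be the displacement of its $i$-th side from that of the box of $I$. Put $\Delta=\sum\alpha_i$ and $\Lambda=1+2\kappa/(\delta w')$. Then:

- **(i)** If some optimal frame for $(I',C)$ has $W'H'>\#I'+C$, then $I'=I\cap R'$.
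- **(ii)** The $i$-th side of $R'$ contains at least $\kappa/(\delta(1+\alpha_i))$ sites of $I'$.
- **(iii)** $\nu(I')\ge\min\{\nu(I)-\Lambda-\Delta,\ \kappa/(\delta\Lambda)-1,\ w'-1,\ h'-1\}$.

*Proof.* Depth always refers to $I$. Over all finite sets $I'$ and integers $C'\ge0$, consider
$$G(I',C')=2\kappa C'+\Phi(I',C')+\delta D(I')+\mu|C'-C| .$$
Both $F$ and $G$ take finitely many values below any bound, so they have minimizers. Let $(I',C')$ be any minimizer of $G$. Monotonicity of $\Phi$ gives $I'\subset I$ and $C'\le C$. Let $X$ and $Y$ be the coordinate projections of $I'$. The estimates below are uniform over minimizers.

*Step 1: few deep sites are lost.* By (4), every competitor satisfies
$$G(\tilde I,\tilde C)-G(I,C)\ge\delta D(\tilde I)+c_0|\tilde C-C|-2\kappa|\tilde C-C|^{1/2}-\kappa(2w+2h+6)\ge\delta D(\tilde I)-O(\varepsilon^{-1}).$$
Hence $D(I')=O(\varepsilon^{-2})$. For compact $K_0\subset\operatorname{int}K$, Lemma 3 gives $f\ge c/\varepsilon$ on $\varepsilon^{-1}K_0$. So only $O(\varepsilon^{-1})$ sites of this region are missing from $I'$, and $\varepsilon I'\to K$. The same inequality gives
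$$\min_{\tilde C}G(\emptyset,\tilde C)-\min G\to\infty.\tag{6}$$

*Step 2: only rows near the top or bottom are lost.* Fix $\eta>0$. Each horizontal line meeting $K$ at distance at least $\eta$ from its top and bottom passes through the centre of a square of fixed size, contained in a fixed compact subset of $\operatorname{int}K$. By Step 1, only $O(1)$ columns of the rescaled square are absent from $X$.

If the corresponding row $y$ were absent from $Y$, we could add $I\cap(X\times\{y\})$. This raises $\Phi$ by at most $2\kappa$ and lowers $\delta D$ by at least $c/\varepsilon$, which is impossible. Thus the rows of $I$ absent from $Y$ lie within $o(1/\varepsilon)$ of its top or bottom. The same holds for columns.

*Step 3: depth is monotone near a side.* Let $y_*$ be the height of the top row of $I$. We claim that
$$f(p-e_2)\ge f(p)\qquad\text{if }p\in I\text{ and }y_*-p_2<\rho/(2\varepsilon).\tag{7}$$
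Both extreme columns of $I$ contain a site of height at most $y_*-\rho/\varepsilon$. If $q\in I$ and $q_2>y_*-\rho/\varepsilon$, all four quadrants at $q-e_2$ therefore meet $I$. Hence $q-e_2\in I$.

Apply this to the $\ell^1$ ball of radius $f(p)-1\le y_*-p_2$ about $p$ to obtain (7). The analogous statement holds at the other three sides.

*Step 4: there is an HV-convex minimizer, and mass is conserved.* Put $\lambda=\min_{I'}f$. Exchanging a site of depth $\lambda$ for a deeper site of $X\times Y$ does not increase $\Phi$. Minimality therefore gives
$$(X\times Y)\cap\{f>\lambda\}\ \subset\ I'\ \subset\ (X\times Y)\cap\{f\ge\lambda\}.\tag{8}$$

Suppose $Y$ has a gap, say near the top. Shift the part of $I'$ above the gap down by one. This preserves $w'$, $h'$ and $\#I'$, and by (7) no depth decreases. By minimality all depths are unchanged, and we have another minimizer. Repeating this for rows and columns gives a minimizer $(I'',C')$ whose projections are intervals, with the same $\lambda$ and $w'$.

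If $\lambda\ge2$, add to $I''$ the site just above each column. These $w'$ sites have depth at least $\lambda-1$ and create only one new row. Thus $\delta w'(\lambda-1)\le2\kappa$. In all cases,
$$\lambda\le\Lambda=O(1).$$
If $C'<C$, delete a site of depth $\lambda$ and increase $C'$ by one. The same frame is still admissible, so $G$ changes by at most $\delta\Lambda-c_0<0$. Hence $C'=C$.

For $I''$, the two outer sets in (8) are Q-convex. Lemma 3 gives a Q-convex set between them with $\#I''$ sites. It has the same $D$ and no larger $\Phi$, so it is an HV-convex minimizer.

*Step 5: every HV-convex minimizer is connected.* Comparing $I'$ with the set obtained by deleting a row or column $\Gamma$ of $I'$ gives
$$\delta\sum_{p\in\Gamma}f(p)\ge\kappa.\tag{9}$$
By Step 2 and (8), for each compact $K_0\subset\operatorname{int}K$, the set $I'$ eventually contains all sites of $\varepsilon^{-1}K_0$. So it has a component $I^*$ with $\varepsilon I^*\to K$.

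Distinct components of an HV-convex set occupy disjoint rows and disjoint columns. Any other component thus has $o(1/\varepsilon)$ columns, and by (9) it contains a site $p$ with $f(p)>\Lambda$. By symmetry, suppose $p$ lies above the top row $y$ of $I^*$. By (7), $f(p_1,y)\ge f(p)>\lambda$, so $(p_1,y)\in I'$ by (8). This site shares a row with $I^*$ and a column with $p$, a contradiction.

*Step 6: return to $F$.* Let $I'$ be an HV-convex minimizer, with an optimal frame $(W',H')$. If $W'H'>\#I'+C$, adding a site of $(I\cap R')\setminus I'$ would lower $G$. This proves (i), and Lemma 4(3) then gives $\#\partial^+I'\le C$. If instead $W'H'=\#I'+C$, then
$$\#\partial^+I'\le(w'+2)(h'+2)-\#I'\le C.$$
In either case, Lemma 4(2) realizes $I'$ by a configuration with $F=\min G$. Lemma 4(1) and (6) now show that $\min F=\min G$. They also show that every minimizer of $F$ minimizes $G$, has an HV-convex crystal, and satisfies $\partial^+I'\subset Z'$.

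*Step 7: proof of (ii) and (iii).* Sites on the $i$-th side of $R'$ have depth at most $1+\alpha_i$, so (9) gives (ii).

For (iii), let $(b,y_*)$ and $(b',y'_*)$ be the right ends of the top rows of $I$ and $I'$. Let $l,l'$ be the abscissas of their leftmost columns. By symmetry it suffices to bound $b'-l'$.

If $(b',y_*')$ is the upper right vertex of $R'$, then $b'-l'=w'-1$. If all sites in the top row of $I'$ have depth at most $\lambda$, then (9) gives $b'-l'\ge\kappa/(\delta\Lambda)-1$.

Otherwise, choose $p$ in that row with $f(p)>\lambda$. Then $y_*\ge y_*'+\lambda$. The site $q=(b'+1,y'_*)$ belongs to $R'\setminus I'$, so by (8) there is $z\notin I$ with $|z-q|_1\le\lambda$. The site $z-(q-p)$ belongs to $I$ and lies directly to the left of $z$. Thus both left quadrants at $z$ meet $I$.

Suppose $b\ge b'+1+\lambda$. Then the upper right quadrant at $z$ contains $(b,y_*)$. The lower right quadrant contains a site of the rightmost column of $I$, because $z_2=y_*-o(1/\varepsilon)$ and $\nu(I)\ge\rho/\varepsilon$. This contradicts Q-convexity. Hence $b'\ge b-\lambda$, and $b'-l'\ge b-l-\Lambda-\Delta$. ∎

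From now on $C$ is fixed for each $\varepsilon$, and we omit it from $\Phi$ and $S$. For integers $a\ge0$ and reals $s\ge0$, put
$$\psi(a)=\frac{a(a+1)}2,\qquad \psi^*(s)=\sum_{n\ge1}(s-n)_+ .$$
Then $\psi^*(s)=s\lfloor s\rfloor-\psi(\lfloor s\rfloor)$, and $\partial\psi^*(s)=\beta(s)$ for $s>0$.

**Lemma 7.** Let $I$ be staircase sets such that $\varepsilon I$ converges to a convex body $K$, with box $R_K$ and face lengths $P_i$. Let $\varepsilon^2C\to m$. Assume that $m=\infty$ and $\sigma=\kappa$, or that $\sigma=2\kappa$ and either $m=0$ or $m<|R_K\setminus K|$. For fixed integers $a_i\ge0$ there is $\hat I\subset I$ with
$$\Phi(\hat I)+\delta D(\hat I)\le\Phi(I)-\sum_i\Big(\sigma a_i-\frac{P_i}\zeta\psi(a_i)\Big)+o(1).$$

*Proof.* Let $\hat R$ be the box of $I$ with its $i$-th side moved inward by $a_i$.

If $m=\infty$ or $m<|R_K\setminus K|$, take $\hat I=I\cap\hat R$. The $n$-th layer removed at side $i$ has at most $(P_i+o(1))/\varepsilon$ sites, each of depth at most $n$. The sum $w+h$ drops by at least $\sum a_i$, and $S$ does not increase. This settles $m=\infty$. If $m<|R_K\setminus K|$, then $\hat R$ enlarged by one layer has more than $\#I+C$ sites. Its dimensions form a frame, so by (4) $S$ also drops by at least $\sum a_i$.

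The remaining case is $m=0$ and $K=R_K$. By (4), an optimal frame has $W=w+o(1/\varepsilon)$ and $H=h+o(1/\varepsilon)$. Subtract from $W$ the two $a_i$ of the vertical sides, and from $H$ the other two. This lowers $WH$ by
$$n_*=\Big(\sum a_iP_i+o(1)\Big)\Big/\varepsilon .$$

For each $i$, delete the $a_i$ sites nearest to side $i$ from every row or column of $I$ perpendicular to that side (or all its sites, if it has fewer). What remains lies in $\hat R$. The deleted sites have total depth at most $(\sum\psi(a_i)P_i+o(1))/\varepsilon$.

Their number is $(\sum a_iP_i+o(1))/\varepsilon$. Indeed, fix a closed rectangle $K_0\subset\operatorname{int}K$. By Lemma 3(3), the deletions belonging to the rows and columns meeting $\varepsilon^{-1}K_0$ are eventually all distinct, and $K_0$ can be arbitrarily close to $K$.

The same count with $a_i+1$ shows that at least $c/\varepsilon$ sites of bounded depth remain. Delete $o(1/\varepsilon)$ of them, so that at least $n_*$ sites are deleted in total. This adds $o(1)$ to $\delta D$ and makes the reduced frame admissible. Both $w+h$ and $S$ have now dropped by at least $\sum a_i$. ∎

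## 4. Proof of Theorem 1

Write $R_j,w_j,h_j,S_j,\Phi_j,f_j$ for the quantities associated with $I_j$, and $D_j$ for the dissipation from $I_j$ to $I_{j+1}$.

For small $\rho>0$, let $N=N(\varepsilon,\rho)$ be the first index $j$ at which one of the following holds:
$$\varepsilon\nu(I_j)<\rho;\qquad j\tau\ge1/\rho;\qquad\text{in case (c),}\quad \varepsilon^2\#(R_j\setminus I_j)<m+\rho .$$

### Step 1. Shape and energy before stopping

Consider indices $j<N$ for which the non-asymptotic conclusions of Proposition 6 hold at all earlier steps. Uniformly for these indices,
$$\Phi_j=\sigma(w_j+h_j)+c_\varepsilon+o(1/\varepsilon),\tag{10}$$
where $c_\varepsilon$ does not depend on $j$. In case (a) this follows from (4). In case (c) we have $S_j=w_j+h_j+4$. In case (b), a square frame gives
$$2\sqrt C\le S_j\le2\big\lceil\sqrt{\#I_0+C}\,\big\rceil=2\sqrt C+o(1/\varepsilon).\tag{11}$$

We claim also that, uniformly,
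$$r_j:=\#\big((I_0\cap R_j)\setminus I_j\big)=o(\varepsilon^{-2}).\tag{12}$$
Put $n_j=\#((I_j\cap R_{j+1})\setminus I_{j+1})$, so that $r_{j+1}\le r_j+n_j$. If $\#(R_{j+1}\setminus I_{j+1})\ge C$, then $n_j=0$ by Proposition 6(i). Otherwise $r_{j+1}<C$. Hence $r_j\le C$, which settles (a), and $r_j=0$ in case (c).

In case (b), compare $I_{j+1}$ with $I_j\cap R_{j+1}$, which has the same rows and columns. This gives $\delta n_j\le\kappa(S_j-S_{j+1})$. Summing and using (11) proves (12).

Now take any sequence of such indices with $\varepsilon R_j\to R$. The sides of $R$ have length at least $\rho$. The convex set $A\cap R$ touches all four sides, so it meets $\operatorname{int}R$ and is a convex body. Lemma 3(3) for $I_0$, together with (12), yields
$$\varepsilon I_j\to A\cap R.\tag{13}$$
It follows that, for small $\varepsilon$, Proposition 6 applies at every step $j<N$. Otherwise, take the first failing step along a sequence of $\varepsilon$. By (13) a subsequence satisfies the hypotheses of the proposition, a contradiction.

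### Step 2. Compactness

Summing $\Phi_{j+1}+\delta D_j\le\Phi_j$ and using (10) gives $\sum_{j<N-1}D_j=O(\varepsilon^{-2})$. Separate the removed sites according to whether their depth exceeds $M$. By (3), for $j\le j'<N$ and any $M\ge1$,
$$\varepsilon^2\#(I_j\setminus I_{j'})\le c\big(M\varepsilon(j'-j)+1/M\big).$$
If $\varepsilon(j'-j)\to0$, the subsequential limits of $\varepsilon I_j$ and $\varepsilon I_{j'}$ are therefore nested convex bodies of equal area, so they coincide. Thus the discrete motions are asymptotically equicontinuous. Proposition 6 extends this to the index $N$.

By the Arzelà–Ascoli argument and a diagonal extraction, we may assume that $\tau N(\varepsilon,1/n)\to T_n$ for every large $n$, and that
$$\varepsilon I_j\to A(t)=A\cap R(x(t))\qquad\text{whenever }j\le N(\varepsilon,1/n)\text{ and }j\tau\to t .$$
Here $x$ is continuous and nondecreasing, $x(0)=0$, and $R(x(t))$ is the box of $A(t)$. The $T_n$ are nondecreasing. Put $T=\lim T_n$.

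Suppose $j\le N$ and $\varepsilon w_N,\varepsilon h_N\ge\ell>0$. Iterating Proposition 6(iii) gives
$$\varepsilon\nu(I_N)\ge\min\{\varepsilon\nu(I_j),c_1\}-\Lambda_0\,\varepsilon(N-j)-\varepsilon(w_j+h_j-w_N-h_N),\tag{14}$$
where $\Lambda_0=1+2\kappa\zeta/\ell$ and $c_1=\frac12\min\{\ell,\kappa\zeta/\Lambda_0\}$. These constants do not depend on $\rho$.

If $T=0$, then $\varepsilon I_N\to A$. By (14) with $j=0$, no stopping condition would hold at $N$ when $n$ is large. Hence $T>0$.

### Step 3. Faces have positive length for $0<t<T$

Write $P_i(t)=P_i(x(t))$. The bound on the margin implies that no face of $A(t)$, $0\le t<T$, consists only of a vertex of $R(t)$.

If $x_i(t)>0$ or $P_i(0)>0$, the line containing side $i$ cuts a nondegenerate chord from $A$. Such a chord can meet the side in a single point only at a vertex. So $P_i(t)>0$.

Suppose finally that $P_i(0)=0$ and $x_i=0$ on $[0,t]$. For small $\varepsilon$, some step before time $t$ has $\alpha_i=0$. Proposition 6(ii) then gives $P_i\ge\kappa\zeta$ at some time in $[0,t]$. This is impossible, since $P_i\le P_i(0)$ on that interval.

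### Step 4. The velocity law

Fix $t_0\in(0,T)$. Put $K=A(t_0)$, $P_i=P_i(t_0)$ and $s_i=\sigma\zeta/P_i$. Consider the steps with $j\tau\in[t_0,t_0+\eta)$. We write $\omega$ for errors that vanish, uniformly over these steps, when first $\varepsilon\to0$ and then $\eta\to0$.

Along any sequence of these steps with $\varepsilon,\eta\to0$, we have $\varepsilon I_j\to K$. Proposition 6 and Lemma 7, with $a_i=\lfloor s_i\rfloor$, therefore give
$$\delta D_j\le\Phi_j-\Phi_{j+1}-\frac1\zeta\sum_iP_i\psi^*(s_i)+\omega.\tag{15}$$

For a lower bound, fix $\theta\in(0,1)$. Let $V_i$ be a closed rectangle whose midline is the central segment of length $\theta P_i$ of the $i$-th face. Take the $V_i$ thin enough that they are disjoint and that their points strictly on the inner side of the face lie in $\operatorname{int}K$. For each fixed $n\ge1$,
$$\#\big(\varepsilon^{-1}V_i\cap\{f_j=n\}\big)\le(P_i+\omega)/\varepsilon.\tag{16}$$
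To see this, consider the top face. By Lemma 3(3), these sites lie in a strip of $\omega/\varepsilon$ rows, and the sites of $\varepsilon^{-1}V_i$ below that strip have depth greater than $n$. Each site counted in (16) is therefore an end of one of these rows of $\{f_j\ge n\}$, or the upper end of a column of that set. This proves (16).

Fix numbers $q_i\ge0$. The inequality $f_j\ge q_i-(q_i-f_j)_+$ and (16) give
$$D_j\ge\sum_i\Big[q_i\,\#\big((I_j\setminus I_{j+1})\cap\varepsilon^{-1}V_i\big)-\frac{P_i+\omega}\varepsilon\,\psi^*(q_i)\Big].\tag{17}$$

Put $y_i(\eta)=\zeta\,(x_i(t_0+\eta)-x_i(t_0))/\eta\ge0$. For small $\eta$, the area lost in $V_i$ between the two times is $\theta P_i(x_i(t_0+\eta)-x_i(t_0))$. Average over the $\eta/\tau+O(1)$ steps and let $\varepsilon\to0$.

- The mean of $\delta\,\#((I_j\setminus I_{j+1})\cap\varepsilon^{-1}V_i)$ tends to $\theta P_iy_i/\zeta$, by Lemma 3(3).
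- The mean of $\Phi_j-\Phi_{j+1}$ tends to $\sigma\sum y_i=\sum P_is_iy_i/\zeta$, by (10).

Thus (15) and (17) imply
$$\limsup_{\eta\downarrow0}\sum_iP_i\big[(\theta q_i-s_i)\,y_i(\eta)-\psi^*(q_i)+\psi^*(s_i)\big]\le0.\tag{18}$$

First take $\theta=\frac12$ and $q_i=2s_i+2$. This bounds the upper right Dini derivatives of the $x_i$, locally uniformly in $t_0$. Since the $x_i$ are continuous and nondecreasing, they are locally Lipschitz on $(0,T)$.

At a point where $x$ is differentiable, let $\theta\uparrow1$ in (18) and take $q_l=s_l$ for $l\ne i$. We obtain
$$\psi^*(q)\ge\psi^*(s_i)+(q-s_i)\,\zeta\dot x_i\qquad\text{for all }q\ge0 .$$
Hence $\zeta\dot x_i\in\partial\psi^*(s_i)=\beta(s_i)$, which is (2).

### Step 5. The final time

Suppose $T<\infty$, and let $R(T)$ be the limit of $R(t)$. The set $A\cap R(T)$ touches all its sides. By (2),
$$\sigma/P_i-1/\zeta\le\dot x_i\le\sigma/P_i .$$
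Since $x_i$ is bounded,
$$P_i(t)=O(T-t)\ \text{ as }t\uparrow T\quad\text{is impossible.}\tag{19}$$

Suppose $R(T)$ is a nondegenerate segment, say horizontal. It lies in $A$, so the horizontal faces have positive limiting lengths and bounded speeds. The height of $R(t)$ is then $O(T-t)$, contradicting (19).

Suppose next that $R(T)$ has nonempty interior. We show that all $P_i(T)>0$. By Step 3, each side lies on a line that cuts a nondegenerate chord from $A$. If the top face is a point $v$, it is therefore a vertex, say the upper left one. The horizontal chord then has $v$ as its right endpoint.

If the left face were also $\{v\}$, then $A$ would contain points directly to the left of $v$, directly above it, and strictly below and to its right. This would make $v$ an interior point of $A$, which it is not. So the left face has positive length, and the left side has bounded speed near $T$.

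Let $b(y)$ be the abscissa of the right endpoint of the chord of $A$ at height $y$. This concave function exceeds $b(v_2)=v_1$ at some height below $v_2$. Thus $b(y)\le v_1$ for $y\ge v_2$, and
$$P_{\rm top}(t)\le x_{\rm left}(T)-x_{\rm left}(t)=O(T-t).$$
This contradicts (19). So all $P_i(T)>0$, and $\zeta\sum\dot x_i\le M$ near $T$ for some $M$.

Still assuming that $R(T)$ has interior, suppose in case (c) also that $|R(T)\setminus A|>m$. Choose $\eta$ small, and then $n$ so large that $T_n>T-\eta$. Some step in the time interval $[T-2\eta,T-\eta]$ has $\Delta\le M+1$. By Proposition 6(ii), it produces a crystal with $\varepsilon\nu\ge c_2:=\kappa\zeta/(M+3)$. Now (14), with $\ell$ half the shorter side of $R(T)$, gives
$$\liminf_{\varepsilon\to0}\varepsilon\nu(I_{N(\varepsilon,1/n)})\ge\min\{c_1,c_2\}-2\eta(\Lambda_0+M)/\zeta .$$
For small $\eta$ and large $n$ this exceeds $1/n$. The other stopping conditions also fail for large $n$, because $T_n\le T<n$ and $|R(T_n)\setminus A|\ge|R(T)\setminus A|$. This contradicts the definition of $N$.

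In cases (a) and (b), $R(T)$ is therefore a point. Lemma 5 gives the assertion for $t\ge T$. In case (c), we have $|R(t)\setminus A|>m$ for $t<T$, and $|R(T)\setminus A|=m$ if $T$ is finite.

### Step 6. Uniqueness

We use the familiar argument that an ordered family can split for only countably many parameter values. After rescaling time, (2) becomes $\dot x_i\in\beta(a/P_i(x))$ with $a=\sigma\zeta$. Note that $\max\beta(s)\le\min\beta(\tilde s)$ whenever $s<\tilde s$.

Let $x,\tilde x$ be flows with parameters $a<\tilde a$. We claim that $x\le\tilde x$ componentwise on their common interval. By continuity, it suffices to show that the inequality persists shortly after any time $t_0$ at which it holds. Only indices with $x_i(t_0)=\tilde x_i(t_0)$ need attention. For these, $P_i(\tilde x(t_0))\le P_i(x(t_0))$.

If $P_i(x(t_0))>0$, then $a/P_i(x)<\tilde a/P_i(\tilde x)$ shortly after $t_0$. Hence $\dot x_i\le\dot{\tilde x}_i$ there.

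Otherwise $t_0=0$, and the $i$-th face of $A$ is a point other than a vertex of its box. For $x$ near $0$, $P_i(x)$ is then the length of the full chord of $A$ at depth $x_i$, which is nondecreasing for small $x_i$. Thus, near time $0$, we have $\dot x_i\le\dot{\tilde x}_i$ a.e. on $\{x_i>\tilde x_i\}$. This set is therefore empty near $0$, and the claim follows.

For rational $t>0$ and each $i$, let $U_{i,t}(a)$ be the set of values $x_i(t)$ of flows with parameter $a$ that are defined at time $t$. These sets are ordered as $a$ increases, so their convex hulls have disjoint interiors. Only countably many of them can contain two points. Outside the union of these exceptional sets over $i$ and $t$, any two flows agree at rational times, and hence throughout their common interval. The description of $T$ in (a)–(c) then identifies the limit uniquely. ∎

## 5. Proof of Theorem 2

Put $L=\kappa/\delta=\kappa\zeta/\varepsilon$. Choose $t_1>0$ such that $\ell_1-2t_1/\zeta>30\kappa\zeta$ and $\ell_2-\varphi(t_1)>1.4\,\kappa\zeta$.

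Call $I\subset I_0$ *simple* if all rows of its box are full, except possibly one extreme row. This *partial row*, if present, must be an interval of at least $L/2$ sites starting at the left side. Put
$$H=\Big\lceil\frac{\#I+C}{w+2}\Big\rceil,\qquad g=(w+2)H-\#I-C\in[0,w+1].$$
We study one step from a simple set satisfying
$$w\ge30L,\qquad h\ge1.4L,\qquad H\le1.6L.\tag{20}$$
For such a set,
$$H=h+C/w+O(1),\tag{21}$$
so $H-h\ge c/\varepsilon$.

By compactness, Proposition 6 applies to all these sets when $\varepsilon$ is small. For a minimizer $I'$, define $H'$ and $g'$ by the same formulas. The quantities $w',h',H'$ differ from $w,h,H$ by $o(L)$, so $h'+2\le H'\le w'+2$. Since $W+a/W$ is increasing for $W\ge\sqrt a$, the frame $(w'+2,H')$ is optimal. Likewise $(w+2,H)$ is optimal for $I$. In units of $\kappa$, we are minimizing
$$w'+h'+S'+D/L .$$
Let $n=\#(I\setminus I')$.

*Step 1: each vertical side moves exactly one column.* Suppose one moves by at least two. Restore the column of $I$ adjacent to $R'$, within the rows of $I'$. This costs at most $2$. All but $O(1)$ restored sites have depth at least two, so it gains at least $2.8-o(1)$. Hence each vertical side moves by at most one.

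We have $h-h'\le1+n/w$ and $H-H'\le\lceil n/(w+2)\rceil$. Comparison with $I$ gives $n/L\le6+2n/w$, so
$$n\le7L,\qquad H'\ge H-1.\tag{22}$$
In particular no full row is removed, and $I'$ retains more than $20L$ sites of depth one.

If a vertical side has not moved, delete its column together with further sites of depth one, $H'$ sites in all. Both the width and the frame width drop by one. This gains at least $2$ and costs at most $1.6+o(1)$, a contradiction. Thus $w'=w-2$.

*Step 2: $H'\le H$.* At least $2(h-1)$ sites were removed, so
$$\#I'+C\le wH+2(H-h+1).$$
If $H'>H$, deleting at most $0.4L+2$ further sites of depth one makes $(w,H)$ a frame. This gains at least $1$ and costs less than $1$, a contradiction.

*Step 3: freedom of choice.* Let $I^\flat$ be $I$ without its two extreme columns. Delete $\#I^\flat-\#I'$ sites from $I^\flat$, from right to left. Start in the partial row of $I$, if there is one. If more deletions are needed, continue in either the top or the bottom row of the remaining rectangle, as we choose.

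All deleted sites have depth one in $I$. Indeed, an exhausted partial row had at most $7L$ sites and started at the left, whereas the later deletions lie within $7L+1$ of the right side.

The resulting set has the same cardinality and width as $I'$, and no larger dissipation. If $I'$ lost a row, it was the partial row, and the new set loses it too. So the new set is an HV-convex minimizer. By Proposition 6 it is the crystal of a minimizer of $F$, and by part (ii) it is simple. We always choose $I'$ in this way.

*Step 4: $H$ drops at most once.* If $H'<H$, then $\#I'+C\le w(H-1)$, so $n+g>w$. By (22), it follows that $H'=H$ whenever $g\le7L$. Whenever $H'=H$, we have
$$g'=g-2H+n .$$
By Proposition 6(i), one of the following holds:

- $g'=0$;
- $I'=I^\flat$;
- $I'$ is the rectangle obtained from $I^\flat$ by deleting the partial row.

In the second case $n\le2h$, so $\#I'+C\ge wH-g+2(H-h)>w(H-1)$. Hence $H'=H$ and $g'<g$.

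Call a state *tight* if $g=0$, or if $I$ is a rectangle and $g\le7L$. A step from a tight state preserves $H$, and it also preserves tightness. Indeed, if $g=0$, the second case is impossible and the third gives $g'\le7L$. If $I$ is a rectangle, only the first two cases occur.

Starting from a rectangle, the crystal remains a rectangle with constant $H$ until the first step with $g'=0$. At that step $H$ drops by at most one, and all later states are tight.

*Conclusion.* As long as (20) holds, we have $w_j=w_0-2j$ and $H_j\in\{H_0-1,H_0\}$. By (21),
$$\varepsilon h_j=\ell_2-\varphi(j\tau)+o(1).$$
The choice of $t_1$ then shows, by induction, that (20) holds for all $j\tau\le t_1$.

Finally, use the freedom in Step 3 so that, for every $r$, the first $r$ rows begun include $\theta r+O(1)$ at the bottom. The bottom side then advances by $\theta\varphi(t)+o(1)$ and the top side by $(1-\theta)\varphi(t)+o(1)$. Each vertical side advances by $t/\zeta+o(1)$. ∎

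## References

[1] F. Almgren, J. E. Taylor, L. Wang, *Curvature-driven flows: a variational approach*, SIAM J. Control Optim. 31 (1993), 387–438.

[2] A. Braides, M. S. Gelli, M. Novaga, *Motion and pinning of discrete interfaces*, Arch. Ration. Mech. Anal. 195 (2010), 469–498.

[3] S. Brunetti, A. Daurat, *An algorithm reconstructing convex lattice sets*, Theoret. Comput. Sci. 304 (2003), 35–57.

[4] M. Cicalese, G. Fusco, G. Savaré, *Crystalline motion of discrete interfaces in the Blume–Emery–Griffiths model*, arXiv:2510.18403 (2025).

[5] M. Cicalese, G. Fusco, G. Savaré, *Crystalline motion of discrete interfaces in the Blume–Emery–Griffiths model: partial wetting*, arXiv:2512.22870 (2025).

[6] E. Sandier, S. Serfaty, *Gamma-convergence of gradient flows with applications to Ginzburg–Landau*, Comm. Pure Appl. Math. 57 (2004), 1627–1672.
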